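\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rup}{\overline{\mathcal R}}
\newcommand{\Rlo}{\underline{\mathcal R}}

\begin{document}

\title{A Short Proof of the Optimality of Myopic Sensing\\ in Opportunistic Channel Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the problem of a user who, in each time step, senses $k$ of $N$ independent and statistically identical two-state Markov channels and transmits on at most $m$ of those found available. Liu, Liu and Ahmad stated four sufficient conditions for the optimality of myopic sensing in this problem. We give a short proof of their main theorem, which concerns positively correlated channels over a finite horizon. Earlier proofs evaluate an auxiliary policy on arbitrary orderings of the channels and establish several inequalities together by enumerating channel realizations. The present proof uses the convexity of the optimal value function and an induction on one inequality, which bounds the value of observing a channel. The same approach gives their second and third conditions in stronger form. The fourth, for negatively correlated channels over an infinite horizon, is shown by a counterexample not to be sufficient.
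\end{abstract}

\begin{IEEEkeywords}
Opportunistic spectrum access, POMDP, restless bandits, myopic policy, convexity, value of information
\end{IEEEkeywords}

\section{Introduction}

We study the following control problem. Each of $N$ channels alternates between a good state $1$ and a bad state $0$ as a Markov chain with transition probabilities $p_{ij}$, independently of the others. At every step a user observes $k$ channels of its choice and earns one unit for each good one, up to a limit of $m\le k$ units. This is a restless bandit problem \cite{whittle} with partial observations, and a standard model of opportunistic spectrum access. The question is when the \emph{myopic} policy, which always senses the $k$ channels most likely to be good, is optimal.

For $k=m=1$, optimality was proved for two channels in \cite{ZKL}, and for more channels under restrictions on the parameters in \cite{JKZL}. Koole, Liu and Righter \cite{KLR} had earlier treated a closely related model through a marginal linearity property of the value function. Ahmad et al.\ \cite{ALJZK} proved optimality for all $N$ when $p_{11}\ge p_{01}$. They used a coupling, and noted that arguments based on convexity had not passed $N=2$ without extra conditions. Ahmad and Liu \cite{AL} extended the result to $m=k$ by a sample path induction. For $m<k$ the myopic policy can fail \cite{WC11}. Sufficient conditions were obtained by variants of the induction of \cite{AL} in \cite{LWC,WCLA1}, and by bounding the slopes of a value function in \cite{WC12,WCLA2}.

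Liu, Liu and Ahmad \cite{LLA} considered all $1\le m\le k\le N$ and stated the conditions in Table~\ref{tab}. There $\beta$ is the discount factor, $\delta=p_{11}-p_{01}$, and $\Rlo,\Rup$ are the smallest and largest marginal rewards of a good channel.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
 & Finite horizon & Infinite horizon\\ \hline
$p_{11}\ge p_{01}$ & $\beta\le\Rlo/\Rup$ & $\delta/(1-\delta)<\Rlo/\Rup$\\
 & proved in Theorem~\ref{thm:main} & implied by Theorem~\ref{thm:inf}\\ \hline
$p_{11}<p_{01}$ & $\beta\le\Rlo/(\Rlo+\Rup)$ & $\min\{|\delta|,\frac{1}{2(1-|\delta|)}\}\le\Rlo/\Rup$\\
 & implied by Theorem~\ref{thm:neg} & refuted by Proposition~\ref{prop:counter}\\ \hline
\end{tabular}
\caption{The conditions of Theorems 1--4 of \cite{LLA} and their treatment here}
\label{tab}
\end{table}

Our main contribution is a short proof of the upper left entry, which contains the optimality theorems of \cite{ALJZK,AL} for positively correlated channels. It has two steps. First, convexity reduces the comparison of two channels to the case where the better one is good with certainty. The myopic choice is therefore optimal provided that information about a channel is not worth too much. Second, the optimality of the myopic choice yields the same bound on the worth of information for a horizon one step longer. The first step also serves for the other two valid entries. Apart from the dynamic programming principle, no earlier result is used in these proofs.

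Section~\ref{sec:prelim} sets up the problem and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:neg} treats negatively correlated channels, and Sections~\ref{sec:inf} and~\ref{sec:infneg} the infinite horizon. Section~\ref{sec:disc} compares the argument with earlier ones, and Section~\ref{sec:concl} concludes.

\section{Problem Formulation and Preliminaries}\label{sec:prelim}

\subsection{Problem formulation}

We assume $1\le m\le k<N$, since for $k=N$ there is only one policy. Given the past, the current channel states $X_1,\dots,X_N$ are independent Bernoulli variables. Their means form the \emph{belief} $\omega\in[0,1]^N$. Put
\[
\delta=p_{11}-p_{01},\qquad \tau(x)=xp_{11}+(1-x)p_{01},\qquad I=\tau([0,1]),
\]
so that $I$ is the closed interval with endpoints $p_{01}$ and $p_{11}$. If the set $A$ is sensed, the expected reward and the next belief are
\[
R(A;\omega)=\E\min\Big\{m,\sum_{i\in A}X_i\Big\},\qquad
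\omega^A_i=\begin{cases}\tau(X_i),& i\in A,\\ \tau(\omega_i),& i\notin A.\end{cases}
\]
Note that $\omega^A\in I^N$ for every $\omega\in[0,1]^N$.

A policy selects a set of $k$ channels at each step. As in \cite{LLA}, the quantity to be maximized is
\begin{itemize}
\item[] \textbf{(P1)} the expected discounted reward over $T$ steps, with $0\le\beta\le1$;
\item[] \textbf{(P2)} the expected discounted reward over an infinite horizon, with $0<\beta<1$; or
\item[] \textbf{(P3)} the expected long-run average reward.
\end{itemize}
A set of $k$ channels is \emph{myopic} if no channel outside it has a larger belief than a channel inside it. The myopic policy always senses such a set, with ties broken arbitrarily.

\subsection{Properties of the expected reward}

Throughout, $B$ denotes a set of $k-1$ channels, and $B+j$ stands for $B\cup\{j\}$ with $j\notin B$. Channel $j$ adds a unit of reward exactly when it is good and fewer than $m$ channels of $B$ are good. Hence
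\begin{equation}\label{eq:reward}
R(B+j;\omega)=R(B;\omega)+\omega_j r_B,\qquad r_B=\mathbb P\Big(\sum_{i\in B}X_i<m\Big).
\end{equation}
Let $\Rlo$ and $\Rup$ be the minimum and maximum of $r_B$ as the beliefs of the channels in $B$ range over $I$. These are the constants of \cite{LLA}, and $0\le\Rlo\le\Rup\le1$. Conditions containing ratios are read with denominators cleared.

\subsection{Dynamic programming representation}

Let $V_n$ be the optimal value of (P1) with $n$ steps remaining. Then $V_0=0$ and
\begin{equation}\label{eq:dp}
Q_{n+1}(A;\omega)=R(A;\omega)+\beta\,\E V_n(\omega^A),\qquad
V_{n+1}(\omega)=\max_{|A|=k}Q_{n+1}(A;\omega).
\end{equation}
A policy that attains the maximum at every step is optimal. We use the first formula also to define $Q_{n+1}(B;\omega)$, the value of leaving one sensor idle for one step. The recursion is invariant under relabeling of the channels, so $V_n$ is symmetric. The following convexity property is standard \cite{SS}.

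\begin{proposition}\label{prop:convex}
$V_n$ is convex in each coordinate. $Q_{n+1}(A;\omega)$ is affine in $\omega_i$ for $i\in A$ and convex in $\omega_i$ for $i\notin A$.
\end{proposition}
\begin{proof}
If $i\in A$, then $\omega_i$ enters $Q_{n+1}$ only through the law of $X_i$. If $i\notin A$, it enters only through the argument $\tau(\omega_i)$ of $V_n$. A maximum of convex functions is convex, so the claims follow by induction.
\end{proof}

\section{Finite Horizon, $p_{11}\ge p_{01}$}\label{sec:main}

\subsection{Optimality of myopic sensing}

\begin{theorem}[{\cite[Theorem 1]{LLA}}]\label{thm:main}
If $p_{11}\ge p_{01}$ and $0\le\beta\le\Rlo/\Rup$, then the myopic policy is optimal for (P1) from every $\omega\in I^N$.
\end{theorem}

Consider a channel with current belief $y$, and let $u$ be the next beliefs of the other channels. The value of learning its current state is
\[
G_n(y,u)=yV_n(p_{11},u)+(1-y)V_n(p_{01},u)-V_n(\tau(y),u).
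\]
We have $G_n\ge0$ by convexity, and $G_n(1,u)=0$. Write $\omega^B_{-j}$ for $\omega^B$ without its $j$th coordinate. Averaging over $X_j$ in \eqref{eq:dp} and using \eqref{eq:reward} gives
\begin{equation}\label{eq:gain}
Q_{n+1}(B+j;\omega)=Q_{n+1}(B;\omega)+\omega_jr_B+\beta\,\E G_n(\omega_j,\omega^B_{-j}).
\end{equation}
The next lemma holds for either sign of $\delta$.

\begin{lemma}\label{lem:exchange}
Suppose that, for a given $n$ and a constant $C$ with $\beta C\le\Rlo$,
\begin{equation}\label{eq:info}
G_n(y,u)\le(1-y)\,C\qquad\text{for all } y\in[0,1],\ u\in I^{N-1}.
\end{equation}
Then for each $\omega\in I^N$, every myopic set maximizes $Q_{n+1}(\cdot\,;\omega)$.
\end{lemma}
\begin{proof}
Any $k$-set can be turned into a given myopic set by repeatedly replacing a channel $j$ by a channel $i$ with $\omega_i\ge\omega_j$. It therefore suffices to show that
\[
D=Q_{n+1}(B+i;\omega)-Q_{n+1}(B+j;\omega)\ge0\qquad\text{when }\omega_i\ge\omega_j.
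\]
Put $y=\omega_j$ and let $\omega_i$ vary over the whole of $[y,1]$, with the other beliefs fixed. By Proposition~\ref{prop:convex}, $D$ is concave in $\omega_i$, so only the endpoints need checking. At $\omega_i=y$, symmetry gives $D=0$. At $\omega_i=1$, \eqref{eq:gain} and \eqref{eq:info} give
\[
D=(1-y)r_B-\beta\,\E G_n(y,\omega^B_{-j})\ge(1-y)(\Rlo-\beta C)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Beliefs stay in $I^N$, so by Lemma~\ref{lem:exchange} it is enough to prove \eqref{eq:info} with $C=\Rup$ for all $n$. It holds for $n=0$ because $G_0=0$. Assume it for $n$. Then myopic sets attain $V_{n+1}$ on $I^N$.

Give channels $2,\dots,N$ the beliefs $u\in I^{N-1}$. Let $B$ consist of the best $k-1$ of them, and let $j$ be the next best. The function
\[
\ell(x)=Q_{n+1}(B+1;(x,u))
\]
is affine, and $\ell(x)\le V_{n+1}(x,u)$. At $x=p_{11}$ the set $B+1$ is myopic, so $V_{n+1}(p_{11},u)=\ell(p_{11})$. At $\omega=(p_{01},u)$ the set $B+j$ is myopic, so \eqref{eq:gain} and the induction hypothesis give
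\begin{equation}\label{eq:loss}
V_{n+1}(p_{01},u)\le Q_{n+1}(B;\omega)+\omega_j\Rup+\beta(1-\omega_j)\Rup\le\ell(p_{01})+\Rup.
\end{equation}
The last step uses $\beta\le1$ and $Q_{n+1}(B;\omega)\le Q_{n+1}(B+1;\omega)$, which also follows from \eqref{eq:gain}. Therefore
\[
G_{n+1}(y,u)\le y\,\ell(p_{11})+(1-y)\big(\ell(p_{01})+\Rup\big)-\ell(\tau(y))=(1-y)\Rup.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:better}
For $p_{11}>0$ the same induction works with $C=\delta\Rup/p_{11}\le\Rup$. Indeed, subtracting \eqref{eq:gain} for channel $1$ from \eqref{eq:gain} for channel $j$ sharpens \eqref{eq:loss} to
\[
V_{n+1}(p_{01},u)-\ell(p_{01})\le(\omega_j-p_{01})\Rup+(1-\omega_j)C\le\delta\Rup+(1-p_{11})C=C.
\]
Thus the theorem holds under the weaker condition $\beta(1-p_{01}/p_{11})\le\Rlo/\Rup$.
\end{remark}

\subsection{Special cases}

\textbf{Case 1: $m=k$.} Here $r_B=1$ for all beliefs. Lemma~\ref{lem:exchange} used $\omega\in I^N$ only to ensure $r_B\ge\Rlo$. The myopic policy is therefore optimal for all $\beta\le1$ and all $\omega\in[0,1]^N$, as shown in \cite{ALJZK,AL}.

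\textbf{Case 2: $m=1$.} Here $r_B=\prod_{i\in B}(1-\omega_i)$, and the condition of Theorem~\ref{thm:main} reads $\beta(1-p_{01})^{k-1}\le(1-p_{11})^{k-1}$.

\section{Finite Horizon, $p_{11}<p_{01}$}\label{sec:neg}

The next theorem does not depend on the sign of $\delta$. Since $|\delta|\le1$, it contains \cite[Theorem~2]{LLA}, which assumes $p_{11}<p_{01}$ and $\beta\le\Rlo/(\Rlo+\Rup)$.

\begin{theorem}\label{thm:neg}
If $\beta|\delta|\le\Rlo/(\Rlo+\Rup)$, then the myopic policy is optimal for (P1) from every $\omega\in I^N$.
\end{theorem}

This time we obtain \eqref{eq:info} from a bound on slopes, of the kind used for $\delta\ge0$ in \cite{WC12,WCLA2} and \cite[Lemma~7]{LLA}.

\begin{lemma}\label{lem:slope}
Under the condition of Theorem~\ref{thm:neg}, for each $n$ there is a closed interval $S_n\ni0$ of length at most $\Rlo+\Rup$ such that
\[
V_n(x,u)-V_n(x',u)\in(x-x')S_n\qquad\text{for all }x,x'\in I,\ u\in I^{N-1}.
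\]
\end{lemma}
\begin{proof}
Take $S_0=\{0\}$ and $S_{n+1}=[0,\Rup]+\beta\delta S_n$. By induction, $S_{n+1}$ contains $0$ and has length at most $\Rup+\beta|\delta|(\Rlo+\Rup)\le\Rup+\Rlo$. For a $k$-set $A$, let $U$ denote the next beliefs of channels $2,\dots,N$. Then
\[
Q_{n+1}(A;(x,u))-Q_{n+1}(A;(x',u))=
\begin{cases}
(x-x')\big(r_{A\setminus\{1\}}+\beta\,\E[V_n(p_{11},U)-V_n(p_{01},U)]\big),&1\in A,\\
\beta\,\E[V_n(\tau(x),U)-V_n(\tau(x'),U)],&1\notin A.
\end{cases}
\]
By the induction hypothesis, both expressions lie in $(x-x')S_{n+1}$. So does the difference of the maxima over $A$, since it lies between the smallest and the largest of these differences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
We have $p_{11}-\tau(y)=(1-y)\delta$ and $\tau(y)-p_{01}=y\delta$. Hence, for some $s,s'\in S_n$,
\[
G_n(y,u)=y(1-y)\,\delta\,(s-s')\le(1-y)\,|\delta|\,(\Rlo+\Rup).
\]
Lemma~\ref{lem:exchange} now applies for every $n$ with $C=|\delta|(\Rlo+\Rup)$.
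\end{proof}

\section{Infinite Horizon, $p_{11}\ge p_{01}$}\label{sec:inf}

The following result contains \cite[Theorem~3]{LLA}. It also allows equality in the condition, and negative $\delta$.

\begin{theorem}\label{thm:inf}
Suppose that $|\delta|/(1-|\delta|)\le\Rlo/\Rup$. Then the myopic policy is optimal for (P2), for every $0<\beta<1$, from every $\omega\in I^N$. It is optimal for (P3) from every $\omega\in[0,1]^N$.
\end{theorem}
\begin{proof}
The condition is equivalent to $|\delta|(\Rlo+\Rup)\le\Rlo$, so Theorem~\ref{thm:neg} applies for all $\beta\le1$ and all $T$. For $\beta<1$, the discounted reward after step $T$ is at most $m\beta^T/(1-\beta)$. Letting $T\to\infty$ settles (P2).

Now take $\beta=1$. After one step the belief is in $I^N$. Over $T$ steps, any policy therefore earns at most $m+\max_{I^N}V_{T-1}$ in expectation, and the myopic policy earns at least $\min_{I^N}V_{T-1}$. By Lemma~\ref{lem:slope} these amounts differ by at most $m+2N$. Dividing by $T$ settles (P3).
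\end{proof}

\begin{remark}\label{rem:range}
In \cite{LLA} the assumption $\omega\in I^N$ is written out only for the finite horizon theorems. It is also used there for (P2), through the bound $r_B\ge\Rlo$, and Appendix~\ref{app:range} shows that it cannot be dropped.
\end{remark}

\section{Infinite Horizon, $p_{11}<p_{01}$}\label{sec:infneg}

Theorem~\ref{thm:inf} provides a sufficient condition in this case too. Theorem~4 of \cite{LLA} asserts optimality for (P2) and (P3) under the weaker condition in the lower right entry of Table~\ref{tab}. When $k=m=1$ we have $\Rlo=\Rup=1$, so that condition always holds. Both assertions are therefore refuted by the next proposition, which builds on the four-channel, finite horizon counterexample of \cite{ALJZK}.

\begin{proposition}\label{prop:counter}
Let $N=4$, $k=m=1$, $p_{11}=\epsilon$ and $p_{01}=1-\epsilon$.
\begin{itemize}
\item[(a)] Fix $\beta<1$ with $\beta+\beta^3>1$. For all small $\epsilon>0$, there is an $\omega\in I^4$ from which the myopic policy is not optimal for (P2).
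\item[(b)] For all small $\epsilon>0$, the myopic policy is not optimal for (P3).
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:counter}. The gap in \cite{LLA} lies in its Lemma~9, whose proof treats $\tau$ as increasing in the case of a channel that is not sensed.

\section{Discussion}\label{sec:disc}

The proof of Theorem~\ref{thm:main} in \cite{LLA} follows \cite{AL}, as do the proofs in \cite{LWC,WCLA1}. One introduces the value of a policy that works through an arbitrarily ordered list of channels, and shows that it is affine in each belief. One then proves by simultaneous induction an inequality for swaps in the list and an inequality for a cyclic shift. In \cite{AL,LLA} the first requires three cases for the position of the swap, and the second requires four cases for the states of two channels. A sorting argument completes the proof.

Inequality \eqref{eq:loss} is the counterpart of the cyclic shift inequality, which originates in \cite[Lemma~3]{ALJZK}. Both say that one misdirected sensor costs at most $\Rup$. Two choices make it a one-line estimate here. We compare each action with leaving a sensor idle, so that only one channel is examined at a time. We also work with the optimal value function, whose symmetry leaves no ordering to keep track of. Although this function is only convex in each belief, that suffices for the endpoint argument of Lemma~\ref{lem:exchange}.

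Refinements of Theorem~\ref{thm:main} are known in which $\beta$ is multiplied by $1-p_{01}$ \cite{WCLA1} or by $1-(1-p_{11})^{N-k-1}$ \cite{LWC}, with the extreme marginal rewards taken over $[0,1]$. For perfect sensing, Remark~\ref{rem:better} improves on the first factor. We have not pursued the second. For $\delta\ge0$, a condition of the form in Theorem~\ref{thm:neg} already appears in \cite{WCLA2}, which extends \cite{WC12}. We claim no novelty for the idea behind Lemma~\ref{lem:slope}.

\section{Conclusion}\label{sec:concl}

Myopic sensing is optimal whenever the discounted value of observing a channel with belief $y$ is at most $(1-y)\Rlo$. For positively correlated channels with $\beta\le\Rlo/\Rup$, a short induction through the dynamic programming equation gives this bound and proves the main theorem of \cite{LLA}. A slope estimate gives two more of the four conditions stated there, and the remaining one is not sufficient.

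\appendices

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Let $0<\epsilon<1/2$. We use the list form of the myopic policy \cite{ZKL}. Sense the first channel of the list. After a $1$, reverse the list; after a $0$, reverse all of it except the first entry. Since $\tau$ is decreasing, a list in decreasing order of belief stays so. By symmetry, the way ties are broken does not affect the expected reward.

Under this rule the true states, read in list order, form a Markov chain on $\{0,1\}^4$. With $\bar a=1-a$, one step applies the map
\[
\Phi(1abc)=\bar c\,\bar b\,\bar a\,0,\qquad \Phi(0abc)=1\,\bar c\,\bar b\,\bar a,
\]
and then flips each letter independently with probability $\epsilon$. Define the \emph{loss} $L(x)=\max_i x_i-x_1$. No policy affects $\max_i x_i$, so maximizing reward is the same as minimizing loss.

The six words $0000$, $1111$ and $1ab0$ have no loss and form a $\Phi$-invariant set. The four words $01ab$ enter this set in one step. The other six satisfy
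\[
0001\to1011\to0010\to1101\to0100,\qquad 0011\to1001\to0110.
\]
Thus every $\Phi$-orbit has total loss at most $3$. The orbits of $1011$ and $0111$ are both at $1110$ after four steps, having incurred the losses $0,1,0,1$ and $1,0,0,0$ respectively.

Put $w_s=\frac12(1+(1-2\epsilon)^s)$ and $\omega^*=(w_1,w_2,w_4,w_6)$. This belief is strictly decreasing, lies in $I^4$, and is within $O(\epsilon)$ of $(1,1,1,1)$. Let $h$ be a function on words that is bounded uniformly in $\epsilon$. At belief $\omega^*$, swapping the first two entries of the list lowers the expectation of $h$ by
\begin{equation}\label{eq:eta}
\eta=(w_1-w_2)\big(h(1011)-h(0111)+O(\epsilon)\big).
\end{equation}

\emph{(a)} Let $h(x)\le1/(1-\beta)$ be the expected discounted loss of the chain started at $x$. Then $h(x)=L(x)+\beta h(\Phi x)+O(\epsilon)$. Four iterations give
\[
h(1011)-h(0111)=\beta+\beta^3-1+O(\epsilon).
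\]
So $\eta>0$ for small $\epsilon$, and from $\omega^*$ one initial swap improves on the myopic policy.

\emph{(b)} Let $P$ be the transition matrix of the chain, all of whose entries are positive, and let $g$ be its stationary mean loss. Let $h$ solve the Poisson equation $h+g=L+Ph$ with $h(0000)=0$. Then $h(x)-h(x')=\sum_{t\ge0}\big(P^tL(x)-P^tL(x')\big)$.

We first show that $h$ is bounded uniformly in $\epsilon$. Run copies of the chain from $x$ and $x'$, independently until they meet and together afterwards. Call a step \emph{noisy} if any of the eight letters flips. Between noisy steps the two copies lose at most $6$ in total, and the number of minority letters among the eight does not change. With conditional probability at least $(1-\epsilon)^7/8$, a noisy step flips one minority letter and nothing else. At most four such noisy steps in succession make all eight letters equal. The expected number of noisy steps before meeting is therefore bounded uniformly in $\epsilon$, and so is $h$.

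It follows that $h(x)=L(x)-g+h(\Phi x)+O(\epsilon)$. Four iterations give $h(1011)-h(0111)=1+O(\epsilon)$, so $\eta>0$ in \eqref{eq:eta} for small $\epsilon$. Fix such an $\epsilon$.

Suppose the list is $(a,b,c,d)$ and the next six observations are $1,0,1,0,1,0$. Then the channels sensed are $a,d,d,c,c,b$, the new list is $(b,c,d,a)$, and its belief is exactly $\omega^*$. Divide time into blocks of six steps, and modify the list rule by swapping the first two entries after every block with these observations. In each block after the first, they occur with probability at least $\epsilon^6$. Sum the Poisson equation along the modified process. The terms in $h$ telescope, except for an expected decrease of $\eta$ at each swap. The expected loss over $T$ steps is thus at most $(g-\eta\epsilon^6/6)T+O(1)$, whereas the myopic policy loses $gT+O(1)$. \hfill$\square$

\section{The Initial Belief in (P2)}\label{app:range}

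Take $N=4$, $k=2$, $m=1$, $p_{01}=0.4$ and $p_{11}=0.5$. Then $\Rlo=0.5$ and $\Rup=0.6$, so the condition of Theorem~\ref{thm:inf} holds strictly, and \eqref{eq:info} holds with $C=0.11$. The concavity in the proof of Lemma~\ref{lem:exchange} gives $D\ge(\omega_i-\omega_j)(\Rlo-\beta C)$ for every horizon. Hence on $I^4$ a non-myopic choice is strictly suboptimal for (P2).

Start from $\omega=(1,1,\frac12,\frac12)\notin I^4$. The myopic policy senses $\{1,2\}$ at steps $1$ and $2$. With probability $1/2$ exactly one of these channels is bad at step $2$, and the policy then senses exactly one of channels $3$ and $4$ at step $3$.

A second user who senses $\{1,3\}$ at step $1$, and afterwards imitates the first, earns the same reward. At step $3$ this user's belief is $0.445$ for channel $4$. For channel $3$ it is $0.45$ or $0.44$, with equal probabilities and independently of the imitated choice. With positive probability that choice is not myopic for the second user, and can be strictly improved. So the myopic policy is not optimal from $\omega$.

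\end{document}
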